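\documentclass{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\site}[1]{\langle #1 \rangle}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\st}[1]{\mathsf{#1}}

\begin{document}

\title{Exact Lengths and a Universal Speed Limit\\for Insertion Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We strengthen the bounds of Hescott, Malchik, and Winslow on \emph{insertion systems}, the model of polymer self-assembly due to Dabby and Chen.
First, we show that every context-free language without the empty string is expressed with exactly one letter per monomer, settling a question they left open.
Second, we show that for every $n$, a polymer of length \emph{exactly} $n$ can be constructed deterministically in $O(\log^{5/3} n)$ expected time from $O(\log n/\log\log n)$ monomer types.
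If a relative error of $2^{-p}$ is allowed, then $O(\log^{2/3} n + p/\log p)$ types suffice, and these bounds are optimal for most $n$.
Third, we show that this time is optimal among \emph{all} insertion systems, deterministic or not: the probability of finishing a polymer of length at least $n$ in $o(\log^{5/3} n)$ time is at most $\exp(-n^{1-o(1)})$.
\end{abstract}

\section{Introduction}

Algorithmic self-assembly asks what can be built by simple particles obeying local rules, how many kinds of particles are needed, and how long the building takes.
In the tile assembly model of Winfree~\cite{Winfree}, particles attach only at the boundary of an assembly, and assembly time is polynomial in the size of the target.
There the benchmark problem has a complete answer: Adleman, Cheng, Goel, and Huang~\cite{ACGH} assemble an $n \times n$ square, for every $n$, in $O(n)$ time from $O(\log n/\log\log n)$ tile types, and neither bound can be improved in general.

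Models of \emph{active} self-assembly, such as the nubots of Woods et al.~\cite{Woods}, let an assembly grow from within and so reach polylogarithmic assembly time.
Among the simplest are the \emph{insertion systems} of Dabby and Chen~\cite{DC}, in which a linear polymer lengthens by accepting monomers between adjacent ones.
Exponential growth of this kind has been demonstrated with DNA~\cite{DBC}.
Dabby and Chen construct polymers of length $n$ from $O(\log^2 n)$ monomer types in $O(\log^3 n)$ expected time.
Hescott, Malchik, and Winslow~\cite{HMW} reduce these to $O(\log^{2/3} n)$ and $O(\log^{5/3} n)$, which are optimal for deterministic systems.
Their construction gives one length $n = 2^{\Theta(r^3)}$ for each integer $r$, and does not reach a prescribed length.
They also show that insertion systems express all context-free languages, provided that parts of each polymer may be ignored.

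In later work~\cite{HMW2,HMW3}, the same authors consider non-deterministic systems.
They obtain construction times $\Theta(\log^{3/2} n)$ for systems that construct finitely many polymers and $\Theta(\log n)$ for unrestricted systems, and a lower bound of $\Omega(\log^2(n)/\sqrt{k})$ for systems of the first kind with $k$ types.
These statements place no requirement on the \emph{yield}, the probability that a run really ends in the long polymer.
They leave open whether randomness gives a speedup that one could ever observe.

We show that it does not.
Any system that finishes a polymer of length at least $n$ with yield at least $\exp(-n^{0.99})$ needs $\Omega(\log^{5/3} n)$ time, whatever its number of types, its concentrations, or the number of polymers it constructs (Theorems~\ref{thm:speed} and~\ref{thm:yield}).
Conversely, every length is reached exactly in this time, with yield~1 and, for almost every length, with an asymptotically optimal number of types (Theorems~\ref{thm:exact} and~\ref{thm:types}).
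We also remove the need to ignore parts of the polymer when expressing a language (Theorem~\ref{thm:strict}).

\section{Definitions}

Section~\ref{sec:grammars} fixes conventions for grammars.
Section~\ref{sec:systems} recalls insertion systems as defined in~\cite{HMW} and introduces a notation used in all of our proofs.
Section~\ref{sec:expression} defines strict expression.
Throughout, $\log$ has base~2 and $\varepsilon$ is the empty string.

\subsection{Grammars}
\label{sec:grammars}

A context-free grammar $\mathcal{G}$ has a non-empty set $\Theta$ of terminals, a set $\Gamma$ of non-terminals, a start symbol $S$, and a language $L(\mathcal{G}) \subseteq \Theta^*$.
We call $\mathcal{G}$ an \emph{infix grammar} if every non-terminal has at least one rule and every rule has the form $A \rightarrow B\,t\,C$ with $t \in \Theta$ and $B, C \in \Gamma \cup \{\varepsilon\}$.

\subsection{Insertion systems}
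\label{sec:systems}

\textbf{Formal model.}
An \emph{insertion system} is a tuple $\mathcal{S} = (\Sigma, \Delta, Q, R)$.
Its \emph{symbols} are the elements $s$ of the finite set $\Sigma$ and their complements $s^*$, with $\overline{s} = s^*$ and $\overline{s^*} = s$.
The set $\Delta$ consists of \emph{monomer types}, which are signed quadruples of symbols $(a,b,c,d)^{\pm}$.
Each type has a positive \emph{concentration}.
We write $c(X)$ for the total concentration of $X \subseteq \Delta$, and require $c(\Delta) \leq 1$.
The \emph{initiator} consists of two pairs $Q = (a,b)$ and $R = (c,d)$ with $\overline{a} = d$ or $\overline{b} = c$.

A \emph{polymer} $Q m_1 \cdots m_N R$ has \emph{length} $N+2$.
Between any two neighbors is a \emph{site} $(a,b)(c,d)$, whose \emph{left end} $(a,b)$ is the last two symbols of the left neighbor and whose \emph{right end} $(c,d)$ is the first two symbols of the right neighbor.
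Polymers grow from $QR$ by insertions into sites, under two rules:
\begin{enumerate}
\item A site with $\overline{a} = d$ and $\overline{b} \neq c$ accepts the types $(\overline{b}, e, f, \overline{c})^+$.
\item A site with $\overline{a} \neq d$ and $\overline{b} = c$ accepts the types $(e, \overline{a}, \overline{d}, f)^-$.
\end{enumerate}
A site is \emph{usable} if it accepts a type in $\Delta$, and a polymer with no usable site is \emph{terminal}.
The system \emph{deterministically constructs} $P$ if it constructs $P$ and every other polymer it constructs is shorter and not terminal.

\textbf{Triples.}
For symbols $a,b,c,e,f$, abbreviate sites and monomer types by
\begin{align*}
\site{a,b,c}^+ &= (b,\overline{a})(c,\overline{b}), & [a,c;e,f]^+ &= (a,\overline{e},f,\overline{c})^+,\\
\site{a,b,c}^- &= (a,\overline{b})(b,\overline{c}), & [a,c;e,f]^- &= (e,\overline{a},c,\overline{f})^-.
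\end{align*}
We call $(a,c)$ the \emph{key} of each of these.
Every usable site has exactly one such representation, and in it $a \neq c$.
On substituting, the two rules become one: a site with $a \neq c$ accepts exactly the types with the same sign and key, and
\begin{equation}
\label{eq:rule}
\text{inserting } [a,c;e,f]^{\pm} \text{ into } \site{a,b,c}^{\pm} \text{ creates } \site{b,a,e}^{\mp} \text{ and } \site{f,c,b}^{\mp},
\end{equation}
on its left and right, respectively.

\textbf{Time.}
At each site, each accepted type arrives after an independent exponential time with rate equal to its concentration, and the first to arrive is inserted.
Let $\lambda(s)$ be the total concentration of the types accepted by a site $s$.
Then a usable site waits an exponential time of rate $\lambda(s)$, and the type it receives is independent of this wait.

A run is recorded by its \emph{insertion tree}, whose nodes are binary strings.
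The root $\varepsilon$ carries the site of the initiator.
A node $v$ carrying a usable site is \emph{internal}: it receives a monomer at a time $\tau_v$, creating the sites of its left child $v0$ and right child $v1$.
Let $N \leq \infty$ be the number of internal nodes, and let $T \leq \infty$ be the time at which the polymer becomes terminal.
We write $\E_s$ for expectation when the root carries the site $s$.

\subsection{Expressive power}
\label{sec:expression}

A system $\mathcal{S}$ \emph{strictly expresses} a grammar $\mathcal{G}$ if some function $g : \Delta \rightarrow \Theta$ satisfies
$$L(\mathcal{G}) = \{ g(m_1) \cdots g(m_N) : Q m_1 \cdots m_N R \text{ is a terminal polymer constructed by } \mathcal{S} \}.$$
Thus every inserted monomer is read as one letter and nothing is erased.

\section{The Strict Expressive Power of Insertion Systems}
\label{sec:power}

Dabby and Chen~\cite{DC} observed that the terminal polymers of a system form a context-free language, with sites as non-terminals.
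The converse in~\cite[Theorem~3.1]{HMW} reads a letter from only one monomer in four, and Section~2.3 of that paper asks whether it holds for a map from monomer types to terminals.
It does:

\begin{theorem}
\label{thm:strict}
Every context-free grammar $\mathcal{G}$ with $\varepsilon \notin L(\mathcal{G})$ is strictly expressed by an insertion system.
\end{theorem}

A system with a terminal initiator constructs nothing else.
So the strictly expressible languages are exactly $\{\varepsilon\}$ and the context-free languages not containing $\varepsilon$.

The difficulty is that a key consists of one new symbol and one old symbol, and a monomer cannot see which is which.
We mark their order using three colors arranged in a cycle, as in the bounded time-stamps of Israeli and Li~\cite{IL}.
The proof has two steps.
Lemma~\ref{lem:infix}, a version of the classical operator normal form (see~\cite{ABB}), passes to an infix grammar, and Lemma~\ref{lem:colors} expresses that grammar.

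\begin{lemma}
\label{lem:infix}
Every context-free language not containing $\varepsilon$ has an infix grammar.
\end{lemma}

\begin{proof}
For the empty language, use the single rule $S \rightarrow S\,t$.
Otherwise take a grammar in Chomsky normal form.
For each non-terminal $X$ and terminal $t$, create a non-terminal $X_t$.
Give it the rule $X_t \rightarrow Y_u\,u\,Z_t$ for each rule $X \rightarrow YZ$ and terminal $u$, and the rule $X_t \rightarrow \varepsilon$ if $X \rightarrow t$ is a rule.
By induction on the length of $w$, $X_t$ derives $w$ if and only if $X$ derives $wt$.
So a new start symbol with the rules $S' \rightarrow S_t\,t$, $t \in \Theta$, generates the original language.

Now add every version of each rule obtained by omitting non-terminals that derive $\varepsilon$, and delete the rules $X_t \rightarrow \varepsilon$.
Finally, delete the non-terminals that derive no string, and the rules mentioning them.
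The language is unchanged and the grammar is infix.
\end{proof}

\begin{lemma}
\label{lem:colors}
Every infix grammar is strictly expressed by an insertion system.
\end{lemma}

\begin{proof}
Let $\Sigma = \mathbb{Z}_3 \times \mathbb{Z}_3 \times (\Gamma \cup \{\varepsilon\}) \times \Theta$.
A symbol $a = (i,j,A,t)$ has \emph{color} $\chi(a) = i$, \emph{memo} $j$, and \emph{label} $A$.
Of two symbols with different colors, exactly one has color one more than the other modulo~3; call it their \emph{leader}.
A site $\site{a,b,c}^{\pm}$ \emph{represents} $A$ if $\chi(a) \neq \chi(c)$ and the leader of $a$ and $c$ has label $A$ and memo $\chi(b)$.

\textbf{Monomer types.}
Take any $a, c \in \Sigma$ of different colors, and let their leader have label $A$ and memo $j$.
For each rule $A \rightarrow B\,t\,C$ and each sign, include the type
$$[a,c;e,f]^{\pm} \quad\text{with}\quad e = (j+1, \chi(a), B, t), \quad f = (j+1, \chi(c), C, t),$$
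and let $g$ map it to $t$.
The initiator is $\site{a,a,c}^+$ with $a = (0,0,\varepsilon,t)$ and $c = (1,0,S,t)$, for any terminal $t$.
It represents $S$.

\textbf{Expression.}
Suppose $\site{a,b,c}^{\pm}$ represents $A$.
If $A = \varepsilon$, it is unusable.
Otherwise it is usable and accepts exactly one type for each rule $A \rightarrow B\,t\,C$.
By~(\ref{eq:rule}), inserting this type creates $\site{b,a,e}^{\mp}$ and $\site{f,c,b}^{\mp}$.
Since $j = \chi(b)$, the leaders of their keys are $e$ and $f$, whose memos are $\chi(a)$ and $\chi(c)$.
So the new sites represent $B$ and $C$, and the monomer between them is read as $t$.
Hence finite insertion trees correspond to complete derivation trees, and corresponding trees spell the same string.
\end{proof}

\section{Positive Results for Exact Polymer Growth}
\label{sec:positive}

The best earlier deterministic construction is the following:

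\begin{theorem}[{\cite[Theorem~4.2]{HMW}}]
\label{thm:old}
For each $r \geq 1$, some polymer of length $n = 2^{\Theta(r^3)}$ is deterministically constructed from $O(r^2)$ monomer types in $O(\log^{5/3} n)$ expected time.
\end{theorem}

We keep the running time and control the length to any desired precision.

\begin{theorem}
\label{thm:exact}
For every integer $n \geq 4$ and real $p$ with $2 \leq p \leq \log n$, there is an insertion system with $O(\log^{2/3} n + p/\log p)$ monomer types that deterministically constructs a polymer of length $n'$, where $(1-2^{-p})n < n' \leq n$.
The construction time has expectation $O(\log^{5/3} n)$ and an exponential tail.
In particular, $p = \log n$ gives length exactly $n$ with $O(\log n/\log\log n)$ types.
\end{theorem}

So the resources of Theorem~\ref{thm:old} already suffice to hit any target length with relative error $2^{-\log^{2/3}(n) \log\log n}$.

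Two ingredients are borrowed.
Storing a self-duplicating three-digit counter in a site is the idea behind Theorem~\ref{thm:old}.
Saving a factor of $\log\log n$ by writing $n$ in a large base was used for tiles in~\cite{ACGH}.
The obstacle to combining them is that the types spelling out $n$ are so numerous that most must be very dilute.
We arrange for these types to be inserted only polylogarithmically many times, and only near the root of the insertion tree.

We first describe a small programming language in which insertions can be counted exactly.
A \emph{ring machine} has three cells, numbered modulo~3 and each holding a digit in $\{0, \dots, r-1\}$, and a head that sits on one cell and has a state.
For each state $q$, cell $i$, and digit $v$ there is at most one \emph{instruction}, which is executed when the head is in state $q$ on cell $i$ and reads $v$.
There are two kinds:
\begin{itemize}
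\item A \emph{move} writes a digit $v'$ and advances the head to cell $i+1$ in a \emph{next state} $q'$.
\item A \emph{fork} does the same, and also starts a second configuration, equal to the one before the instruction except that its state is $q''$.
\end{itemize}
A configuration with no instruction halts.
So the run from a starting configuration is a tree.

\begin{lemma}
\label{lem:ring}
Any finite run of a ring machine is simulated by a deterministic insertion system making exactly $4$ insertions per move, $5$ per fork, and no others.
Moreover:
\begin{enumerate}
\item A set of $I$ instructions with $J$ distinct next states uses at most $4rI + 3r^2J$ monomer types.
An instruction executed only once uses at most $5$.
\item If some move is executed exactly once, then for any $\ell \geq 0$, a path of exactly $\ell$ further insertions can be attached to it using $\ell$ further types.
\end{enumerate}
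\end{lemma}

\begin{proof}
Use \emph{cell symbols} $(i,v)$, \emph{head symbols} $(q,i,v)$, and a symbol $x$ that is in the key of no monomer type.
A configuration is encoded by the site $\site{H,A,C}^+$, where $H = (q,i,v)$ describes the head and its cell, and $A$ and $C$ are the cell symbols of cells $i-1$ and $i+1$.
The initiator encodes the starting configuration.

\textbf{One instruction.}
Let $B' = (i,v')$, and let $C'$ be the head symbol made of the state $q'$ and the cell symbol $C$.
Let $Z = x$ for a move and $Z = (q'',i,v)$ for a fork.
The instruction is simulated by the following insertions, each an instance of~(\ref{eq:rule}).
Row~5 is for forks only.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{| c | l | l | l l |}
\hline
Row & Site & Monomer & \multicolumn{2}{c|}{New sites} \\
\hline
1 & $\site{H,A,C}^+$   & $[H,C;C',Z]^+$  & $\site{A,H,C'}^-$  & $\site{Z,C,A}^-$ \\
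2 & $\site{A,H,C'}^-$  & $[A,C';C',x]^-$ & $\site{H,A,C'}^+$  & $\site{x,C',H}^+$ \\
3 & $\site{H,A,C'}^+$  & $[H,C';x,B']^+$ & $\site{A,H,x}^-$   & $\site{B',C',A}^-$ \\
4 & $\site{B',C',A}^-$ & $[B',A;A,x]^-$  & $\site{C',B',A}^+$ & $\site{x,A,C'}^+$ \\
5 & $\site{Z,C,A}^-$   & $[Z,A;x,Z]^-$   & $\site{C,Z,x}^+$   & $\site{Z,A,C}^+$ \\
\hline
\end{tabular}
\end{center}
The two symbols in the key of each monomer refer to different cells, so they are distinct and the insertions are legal.
Sites with $x$ in their key are unusable.
The other sites left at the end are $\site{C',B',A}^+$ and, for a fork, $\site{Z,A,C}^+$.
These encode the successor configurations.

\textbf{Determinism.}
Let $\Delta$ consist of the types that occur in this table at some step of the run.
The keys of the positive rows have the forms (head, cell) and (head, head).
Those of the negative rows have the forms (cell, head), (cell, cell), and (head, cell).
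So the sign and key determine the row.
They also determine the type: in rows~1 and~3 because $H$ determines the instruction, and in the other rows directly.
Thus no site accepts two types.
The site of a halting configuration accepts none, since no type in row~1 has its head symbol.

\textbf{Counting types.}
In rows~1, 3, 4, and~5, the type depends on the instruction and on only one of $A$ and $C$, giving at most $4r$ types per instruction.
In row~2 it depends only on $q'$, $A$, and $C$, giving at most $3r^2$ types per next state.

\textbf{Padding.}
In row~1 of a move executed once, replace $Z = x$ by a new symbol $y_0$, so that the site $\site{y_0,C,A}^-$ is created.
With new symbols $y_1, y_2, \dots$, add the first $\ell$ types of the sequence
$$[y_0,A;x,y_1]^-, \quad [y_1,C;x,y_2]^+, \quad [y_2,A;x,y_3]^-, \quad [y_3,C;x,y_4]^+, \quad \dots$$
Each is inserted once, and creates one unusable site and the site for the next.
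\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
For $n < 44$, use a padding path alone.
Otherwise let $r = \lceil \log^{1/3} n \rceil \geq 2$ and $D = 3\lceil \sqrt{r} \rceil$.
We build a ring machine in three parts: a counter that produces about $2^j$ insertions, a copier that starts $d$ such counters, and a dispatcher that starts one copier for each pair in a list $(d_1,j_1), \dots, (d_m,j_m)$.
The \emph{value} of a configuration with digits $v_0, v_1, v_2$ is $v_0 + v_1 r + v_2 r^2$.

\textbf{Counter.}
The states are $\st{dup}$, $\st{dec}$, $\st{keep}$, and $\st{halt}$, and the moves are:
\begin{center}
\begin{tabular}{| c c | c c c |}
\hline
State & Reads & Writes & Next state (cells 0, 1) & Next state (cell 2) \\
\hline
$\st{dec}$  & $v > 0$ & $v-1$ & $\st{keep}$ & $\st{dup}$ \\
$\st{dec}$  & $0$     & $r-1$ & $\st{dec}$  & $\st{halt}$ \\
$\st{keep}$ & $v$     & $v$   & $\st{keep}$ & $\st{dup}$ \\
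\hline
\end{tabular}
\end{center}
On cell~0, the state $\st{dup}$ acts as $\st{dec}$ does, and also forks with $q'' = \st{dec}$.

Start in state $\st{dup}$ on cell~0 with value $j$.
After one fork and five moves, that is, 25 insertions, there are two configurations.
Both halt if $j = 0$, and otherwise both are in state $\st{dup}$ on cell~0 with value $j-1$.
The total number of insertions is therefore $25(2^{j+1}-1)$.

\textbf{Copier.}
For $1 \leq d < D$, the state $\st{copy}_d$ on cell~2 keeps the digit, has next state $\st{dup}$, and forks with $q'' = \st{copy}_{d-1}$.
The state $\st{copy}_0$ halts.
Starting in state $\st{copy}_d$ on cell~2 with value $j$ thus causes exactly $d\,u_j$ insertions, where
$$u_j = 5 + 25(2^{j+1}-1) = 50 \cdot 2^j - 20.$$
Note that $u_0 = 30$ and $u_{j+1} \leq 3u_j$.

\textbf{Dispatcher.}
Take a full binary tree with $m$ leaves and depth $\lceil \log m \rceil$.
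Each node has three states of its own, and is entered with the head on cell~2 and all digits zero.
The machine starts at the root.
A non-leaf node executes a fork and two moves, leaving the digits alone.
The fork's second configuration enters one child, and the last move enters the other.
The $i$th leaf executes three moves that write the value $j_i$ and end on cell~2 in state $\st{copy}_{d_i}$.

Each of these instructions is executed once, for a total of $13(m-1) + 12m = 25m-13$ insertions.
With $\ell$ padding insertions and the two halves of the initiator, the terminal polymer has length
\begin{equation}
\label{eq:length}
n' = \sum_{i=1}^{m} (25 + d_i u_{j_i}) + \ell - 11.
\end{equation}

\textbf{Choosing the list.}
Set $X = n+11$.
While $X \geq \max(55, 2^{-p}n)$, let $j \geq 0$ be least with $X - 25 < Du_j$, let $d = \lfloor (X-25)/u_j \rfloor$, append $(d,j)$ to the list, and subtract $25 + du_j$ from $X$.
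At least one round occurs.
In each round $d < D$, and the new $X$ lies in $[0,u_j)$.

If $j = 0$, then $d \geq 1$ because $X \geq 55$, and this round is the last.
If $j > 0$, then $X - 25 \geq Du_{j-1} \geq \sqrt{r}\,u_j$, so again $d \geq 1$, and $X$ shrinks by a factor of at least $\sqrt{r}$.
Hence $m = O(1 + p/\log r)$.
In every round we also have
$$\frac{2^{-p}n}{2D} \leq \frac{X-25}{D} < u_j \leq X - 25 < n.$$
So each $j_i$ is less than $\log n \leq r^3$ and fits in the three cells.
Moreover, the $j_i$ lie in an interval of length $p + O(\log r)$, so their leading digits take only $O(1 + p/r^2)$ values.

If the final $X$ is less than 55, set $\ell = X$, and (\ref{eq:length}) gives $n' = n$.
Otherwise $X < 2^{-p}n$, and $\ell = 0$ gives $n' = n - X > (1-2^{-p})n$.

\textbf{Monomer types.}
Apply Lemma~\ref{lem:ring}.
The counter has $O(r)$ instructions and four states, so it uses $O(r^2)$ types.
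The copier reads only the leading digits of the $j_i$.
It therefore needs $O(D(1+p/r^2))$ instructions, all with the same next state, and uses $O(r^2 + p/\sqrt{r})$ types.
The dispatcher and padding use $O(m)$ types.
Since $\log p \leq 3 \log r$, the total is $O(r^2 + p/\log p)$.

\textbf{Running time.}
Divide concentration $1/2$ evenly among the types used by the counter, and $1/2$ evenly among the rest.
Then counter insertions have rate $\Omega(r^{-2})$, and all insertions have rate $\Omega(r^{-3})$.

Consider a fixed forest of at most $P$ insertions, with at most $h$ on any path from a root and all rates at least $\gamma$.
Each wait $W$ has $\E[e^{\gamma W/2}] \leq 2$.
By Markov's inequality and a union bound over paths, the forest takes longer than $(2/\gamma)(h + \ln P + y)$ with probability at most $P \cdot 2^h e^{-h - \ln P - y} \leq e^{-y}$.

The insertions of the dispatcher, copier, and padding form the top of the insertion tree, with $P = O(mD) = O(r^4)$ and $h = O(\log m + D) = O(\sqrt{r})$.
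The counter insertions form a forest below it, with $P \leq n$ and $h = O(r^3)$.
The time $T$ is at most the sum of the times taken by these two parts.
So for every $y \geq 0$, with probability at least $1 - 2e^{-y}$,
$$T = O\big(r^3(\sqrt{r} + y) + r^2(r^3 + y)\big) = O(r^5 + r^3 y).$$
This is the exponential tail, and it gives $\E[T] = O(r^5) = O(\log^{5/3} n)$.
\end{proof}

\section{Negative Results for Polymer Growth}
\label{sec:negative}

We now show that neither resource in Theorem~\ref{thm:exact} can be reduced, starting with time.
The earlier bounds for deterministic and finite systems~\cite{HMW,HMW2} concern systems in which no site can occur twice on a path of the insertion tree.\footnote{We do not rely on the deterministic time bound~\cite[Theorem~5.3]{HMW}, which follows from Theorem~\ref{thm:yield}. Its proof in the arXiv version minimizes a sum $\sum x_i/c_i$ subject to $\sum c_i \leq 1$ by taking $c_i$ proportional to $x_i$, whereas the minimum has $c_i$ proportional to $\sqrt{x_i}$.}
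In a general system sites may recur, runs may be infinite, and the number of types is unrelated to $n$.
We therefore weigh sites by concentrations instead of counting them.

For a site $s$, let $\alpha(s)$ be the total concentration of the types whose last two symbols are the left end of $s$.
Let $\beta(s)$ be the total concentration of the types whose first two symbols are the right end of $s$.
The first lemma is a weighted form of the site count in~\cite[Lemma~5.1]{HMW}, and an instance of the weighted Loomis--Whitney inequality (see~\cite{Friedgut}).

\begin{lemma}
\label{lem:weights}
In any insertion system, $\sum_s \sqrt{\alpha(s)\beta(s)\lambda(s)} \leq \sqrt{2}$, where the sum is over all usable sites.
If the system has $k$ monomer types, at most $\sqrt{2}\,k^{3/2}$ terms are non-zero.
\end{lemma}

\begin{proof}
Fix a sign.
The left end of $\site{a,b,c}$ corresponds bijectively to $(a,b)$ and its right end to $(b,c)$, so we may write its first two weights as $\alpha_{ab}$ and $\beta_{bc}$, with $\sum \alpha_{ab} \leq 1$ and $\sum \beta_{bc} \leq 1$.
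Let $\lambda_{ac}$ be the concentration of the types of this sign with key $(a,c)$.
Two applications of the Cauchy--Schwarz inequality give
$$\sum_{a,c} \sqrt{\lambda_{ac}} \sum_b \sqrt{\alpha_{ab}\beta_{bc}}
\leq \sum_{a,c} \sqrt{\lambda_{ac}} \Big( \sum_b \alpha_{ab} \Big)^{1/2} \Big( \sum_b \beta_{bc} \Big)^{1/2}
\leq \Big( \sum_{a,c} \lambda_{ac} \Big)^{1/2}.$$
The total concentrations of the two signs add up to at most~1, so their square roots add up to at most $\sqrt{2}$.
For the second claim, reset every concentration to $1/k$.
The same terms are non-zero, and each is now at least $k^{-3/2}$.
\end{proof}

We will discount an insertion at time $\tau$ by the factor $e^{-\tau/K}$, for a parameter $K \geq 1$.
A \emph{spine} is a maximal downward path from a node of the insertion tree that always goes left or always goes right.

\begin{lemma}
\label{lem:spine}
Start from any site.
Let $\mu_1, \mu_2, \dots$ be the finite or infinite sequence of types inserted along a spine from the root, at times $t_1 < t_2 < \cdots$.
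For all $X, Y \subseteq \Delta$,
$$\E \sum_j e^{-t_j/K} \one[\mu_j \in X] \leq K c(X), \qquad
\E \sum_j e^{-t_{j+1}/K} \one[\mu_j \in X,\ \mu_{j+1} \in Y] \leq K^2 c(X) c(Y).$$
\end{lemma}

\begin{proof}
Let $t_0 = 0$.
Condition on the first $j-1$ insertions, and suppose the next site on the spine is usable, with rate $\lambda$.
Its wait $W$ has $\E[e^{-W/K}] = \lambda/(\lambda + 1/K)$, and independently $\mu_j \in X$ with probability at most $c(X)/\lambda$.
So, conditionally,
$$\E\big[e^{-t_j/K} \one[\mu_j \in X]\big] \leq e^{-t_{j-1}/K} \frac{c(X)}{\lambda + 1/K} = K c(X)\, \E\big[e^{-t_{j-1}/K} - e^{-t_j/K}\big].$$
In any run the differences on the right sum to at most~1, which proves the first bound.
The middle expression is also at most $K c(X) e^{-t_{j-1}/K}$.
Using this with $Y$ for the $(j+1)$st insertion reduces the second bound to the first.
\end{proof}

The next lemma is the main step.
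Define
$$\omega(s) = 2K^{3/2} \sqrt{\alpha(s)\beta(s)\lambda(s)},$$
so that $\sum_s \omega(s) \leq 3K^{3/2}$ by Lemma~\ref{lem:weights}.

\begin{lemma}
\label{lem:product}
For every insertion system, site $s_0$, time $t \geq 0$, and $K \geq 1$,
$$\E_{s_0}\big[N\,\one[T \leq t]\big] \leq 5K^2 e^{t/K} \prod_s \big(1 + \omega(s)^2\big).$$
\end{lemma}

\begin{proof}
Just after a path changes direction, both ends of its site come from the last two insertions.
We cut the tree at such places to obtain a linear recurrence with coefficients bounded by $\alpha\beta$.
We then find an order of the sites in which the recurrence can be solved as though it had no cycles.

Fix $0 < z < 1$, and define
$$h(s) = \E_s\Big[z^N \sum_{v \text{ internal}} e^{-\tau_v/K}\Big], \qquad \hat{h}(s) = \E_s\big[z^N N\big],$$
where $z^{\infty} = 0$ and runs with $N = \infty$ contribute zero.
Both are finite because $z^N N$ is bounded, and they are positive on the same set $V$ of usable sites.

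\textbf{Checkpoints.}
A \emph{checkpoint} is a string $i\,1^j\,0$ or $i\,0^j\,1$, with $i \in \{0,1\}$ and $j \geq 1$.
No checkpoint is a prefix of another.
A node with no checkpoint as a prefix is either the root or lies on one of the four spines from the two children of the root.

For a checkpoint $u$ present in the tree, let $\sigma_u$ be the time at which its site is created, and let $N'_u$ be the number of internal nodes outside its subtree.
For $s, s' \in V$, define
$$W(s,s') = \E_s \sum_{u} \one[u \text{ carries } s']\; z^{N'_u}\, e^{-(\sigma_u - \tau_{\varepsilon})/K},$$
where the sum is over the checkpoints present.

If $u = i\,1^j\,0$ carries $s'$, then the left end of $s'$ belongs to the monomer inserted at $i\,1^{j-1}$, and its right end belongs to the monomer inserted at $i\,1^j$, at time $\sigma_u$.
These are consecutive insertions on a spine from the node $i$.
The same holds for $u = i\,0^j\,1$ with the ends exchanged.
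Applying the second bound of Lemma~\ref{lem:spine} to the four spines, with time measured from $\tau_{\varepsilon}$, gives
\begin{equation}
\label{eq:kernel}
W(s,s') \leq 4K^2 \alpha(s') \beta(s').
\end{equation}

\textbf{Two recurrences.}
The wait $\tau_{\varepsilon}$ at the root is independent of all inserted types and all other waits, and $\E_s[e^{-\tau_{\varepsilon}/K}] = (1 + 1/(K\lambda(s)))^{-1}$.
Factor this out of $h(s)$.
By the first bound of Lemma~\ref{lem:spine}, the root and the four spines then contribute at most $1 + 4K \leq 5K$.
Every other internal node lies in the subtree of exactly one checkpoint $u$.
Given that $u$ carries $s'$, and given everything outside its subtree, that subtree is a fresh run from $s'$ begun at time $\sigma_u$.
Therefore, for $s \in V$,
\begin{equation}
\label{eq:upper}
\Big(1 + \frac{1}{K\lambda(s)}\Big) h(s) \leq 5K + \sum_{s' \in V} W(s,s')\, h(s').
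\end{equation}
Decompose $\hat{h}(s)$ in the same way.
Discarding the nodes outside the checkpoints' subtrees and introducing the discount factors of $W$ can only decrease it, so
\begin{equation}
\label{eq:lower}
\hat{h}(s) \geq \sum_{s' \in V} W(s,s')\, \hat{h}(s').
\end{equation}

\textbf{Ordering the sites.}
List $V$ as $s_1, s_2, \dots$ so that the ratio $h/\hat{h}$ is non-increasing.
By~(\ref{eq:lower}),
$$\sum_{j \geq i} W(s_i,s_j)\, h(s_j) \leq \frac{h(s_i)}{\hat{h}(s_i)} \sum_{j \geq i} W(s_i,s_j)\, \hat{h}(s_j) \leq h(s_i).$$
Use this in~(\ref{eq:upper}) for the terms with $j \geq i$, and use~(\ref{eq:kernel}) for the others.
After cancelling $h(s_i)$, we obtain
$$h(s_i) \leq K \lambda(s_i) F_{i-1}, \qquad\text{where}\quad F_i = 5K + \sum_{j=1}^{i} 4K^2 \alpha(s_j)\beta(s_j)\, h(s_j).$$
It follows that $F_i \leq (1 + \omega(s_i)^2) F_{i-1}$.
Since $F_0 = 5K$ and $\lambda \leq 1$, every value of $h$ is at most $5K^2 \prod_s (1 + \omega(s)^2)$.

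This bound does not depend on $z$.
Letting $z$ increase to~1 shows that it also bounds $\E_{s_0}\big[\one[N < \infty] \sum_v e^{-\tau_v/K}\big]$.
When $T \leq t$, the sum inside is at least $N e^{-t/K}$.
\end{proof}

Because Lemma~\ref{lem:product} holds from every starting site, it can be amplified to an exponential tail bound.

\begin{lemma}
\label{lem:tail}
Let $t \geq 1$ and $M \geq 12t$.
If $\E_s\big[N\,\one[T \leq t]\big] \leq M$ for every site $s$, then for every $n \geq 2$,
$$\Prob[T \leq t \text{ and } N + 2 \geq n] \leq 2 \exp\big(-n/(128M^2)\big).$$
\end{lemma}

\begin{proof}
\textbf{Depth.}
Let $D_t$ be the largest number of insertions made by time $t$ on one path from the root.
All waits have densities at most~1, so a given path makes $\ell$ insertions by time $t$ with probability at most $t^{\ell}/\ell!$.
Thus $\Prob[D_t \geq \ell] \leq (2et/\ell)^{\ell} \leq 2^{-\ell}$ for $\ell \geq 11t$, and $\E_s[D_t] \leq 11t + 1 \leq M$.
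In particular, almost surely only finitely many insertions occur by time $t$.

Call an internal node $v$ \emph{good} if $\tau_v \leq t$ and $\tau_w \leq t$ for every internal node $w$ outside the subtree of $v$.
If $T \leq t$, there are $N$ good nodes.
If $T > t$, then some internal node $w$ has $\tau_w > t$ and all good nodes are ancestors of $w$, so there are at most $D_t$ of them.
From any site, the expected number of good nodes is therefore at most $2M$.

\textbf{Moments.}
Let $a_0 = 1$ and $a_j = \max_s \E_s\big[\binom{N}{j} \one[T \leq t]\big]$ for $j \geq 1$.
Classify the sets of $j$ internal nodes by their lowest common ancestor $v$.
Such a set either contains $v$, or omits $v$ and meets the subtrees of both children of $v$.
If $T \leq t$, then $v$ is good and each of these two subtrees finishes within time $t$ of its creation.
Condition on all insertions outside the two subtrees, which determine whether $v$ is good.
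The subtrees are then independent fresh runs.
Summing over $v$ gives
$$a_j \leq 2M \Big( \sum_{i=0}^{j-1} a_i a_{j-1-i} + \sum_{i=1}^{j-1} a_i a_{j-i} \Big).$$
Let $\xi = 1/(64M^2)$ and $y_J = \sum_{j=1}^{J} a_j \xi^j$.
Then $y_0 = 0$ and $y_J \leq 2M\big(\xi(1+y_{J-1})^2 + y_{J-1}^2\big)$, so by induction
$$y_J \leq 2M\Big(4\xi + \frac{1}{16M^2}\Big) = \frac{1}{4M}.$$
By the binomial theorem, $\E\big[(1+\xi)^N \one[T \leq t]\big] \leq 1 + 1/(4M)$.
Markov's inequality now bounds the probability in the statement by $(1 + 1/(4M))(1+\xi)^{2-n} \leq 2e^{-n\xi/2}$.
\end{proof}

\begin{theorem}
\label{thm:speed}
For every insertion system, every $t \geq 1$, and every $n \geq 2$, the probability of reaching a terminal polymer of length at least $n$ by time $t$ is at most
$$2 \exp\big(-n\, e^{-17 t^{3/5}}\big).$$
\end{theorem}

\begin{proof}
Take $K = t^{2/5}$, so that $t/K = K^{3/2} = t^{3/5}$.
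For $w \geq 0$ we have $\ln(1+w^2) \leq w$, since the left side has derivative at most~1.
So the product in Lemma~\ref{lem:product} is at most $\exp(3K^{3/2})$.
Also $5K^2 \leq \exp(2K^{3/2})$ for $K \geq 1$.
Hence $\E_s\big[N\,\one[T \leq t]\big] \leq e^{6t^{3/5}}$ for every site $s$.
Apply Lemma~\ref{lem:tail} with $M = e^{6t^{3/5}}$, noting that $M \geq 12t$ and $128M^2 \leq e^{17t^{3/5}}$.
\end{proof}

Consequently both optimality claims of~\cite{HMW}, for time and for monomer types at that time, extend from deterministic systems to all systems whose yield is not almost exponentially small.

\begin{theorem}
\label{thm:yield}
Fix $0 < \delta < 1$ and $C > 0$, and let $n$ be sufficiently large.
In any insertion system, let $\mathcal{E}$ be an event of probability at least $\exp(-n^{1-\delta})$ on which the run ends in a terminal polymer of length at least $n$.
\begin{enumerate}
\item The expected construction time satisfies $\E[T \mid \mathcal{E}] = \Omega(\log^{5/3} n)$.
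\item If $\E[T \mid \mathcal{E}] \leq C \log^{5/3} n$, then the system has $\Omega(\log^{2/3} n)$ monomer types.
\end{enumerate}
The implied constants depend only on $\delta$ and $C$.
\end{theorem}

\begin{proof}
We may assume that $\E[T \mid \mathcal{E}]$ is finite.
For $t \geq \max(1, 2\E[T \mid \mathcal{E}])$, Markov's inequality gives
\begin{equation}
\label{eq:markov}
\Prob[T \leq t \text{ and } N+2 \geq n] \geq \tfrac{1}{2} \exp(-n^{1-\delta}).
\end{equation}
Theorem~\ref{thm:speed} then implies $n e^{-17t^{3/5}} \leq n^{1-\delta} + \ln 4$, so $t = \Omega(\log^{5/3} n)$.
This proves the first claim.

For the second, take $t = 2C\log^{5/3} n$.
For large $n$, inequality~(\ref{eq:markov}) contradicts the conclusion of Lemma~\ref{lem:tail} with $M = n^{\delta/3} \geq 12t$.
So some site $s$ has $\E_s\big[N\,\one[T \leq t]\big] > n^{\delta/3}$.
Apply Lemma~\ref{lem:product} with $K = 6t/(\delta \ln n) = \Theta(\log^{2/3} n)$, for which $e^{t/K} = n^{\delta/6}$.
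It gives $\sum_s \ln(1 + \omega(s)^2) = \Omega(\log n)$.

On the other hand, $\ln(1+w^2) \leq 2\ln(1+w) \leq 2\sqrt{w}$.
If there are $k$ types, then Lemma~\ref{lem:weights} and the Cauchy--Schwarz inequality give
$$\sum_s \ln(1 + \omega(s)^2) \leq 2 \big(\sqrt{2}\,k^{3/2} \cdot 3K^{3/2}\big)^{1/2} = O\big(k^{3/4} \log^{1/2} n\big).$$
So $k = \Omega(\log^{2/3} n)$.
\end{proof}

The condition on the yield cannot be relaxed to $\exp(-O(n))$.
Apply Lemma~\ref{lem:colors} to the grammar with rules $S \rightarrow S\,a\,S$ and $S \rightarrow a$.
In the resulting fixed system, a usable site applies a prescribed rule within one unit of time with probability bounded below by a constant.
So the complete insertion tree with $d$ levels of insertions, whose polymer has length $n = 2^d+1$, is finished by time $d \leq \log n$ with probability $\exp(-O(n))$.

Finally, a standard counting argument shows that the number of types in Theorem~\ref{thm:exact} is optimal at every precision.

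\begin{theorem}
\label{thm:types}
Let $b$ be an integer and $2 \leq p \leq b$.
For all but a $2^{-p/2}$ fraction of the integers $n \in [2^b, 2^{b+1})$, every system that deterministically constructs a polymer of length $n'$ with $(1-2^{-p})n < n' \leq n$ has $\Omega(\log^{2/3} n + p/\log p)$ monomer types.
In particular, length exactly $n$ requires $\Omega(\log n/\log\log n)$ types for almost all $n$.
\end{theorem}

\begin{proof}
By~\cite[Theorem~5.2]{HMW}, a polymer deterministically constructed from $k$ types has length $2^{O(k^{3/2})}$.
This gives the first term, which absorbs the second when $p$ is bounded.
So assume that $p$ is large.

A system with at most $k$ types mentions at most $4k+4$ symbols, and its terminal polymer does not depend on the concentrations.
Up to renaming symbols there are $2^{O(k \log k)}$ such systems, and hence $2^{O(k \log k)}$ lengths $n'$ that they construct deterministically.
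For $k = \lfloor \eta p/\log p \rfloor$, with $\eta > 0$ a small absolute constant, this is at most $2^{p/4}$ lengths.
A length $n'$ serves the target $n$ only if $n' \leq n < n' + 2^{b+1-p}$, which holds for at most $3 \cdot 2^{b-p}$ integers $n$.
The fraction of targets served is thus at most $3 \cdot 2^{-3p/4} \leq 2^{-p/2}$.
The last claim follows by taking $p = b$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACGH}
L.~Adleman, Q.~Cheng, A.~Goel, and M.-D. Huang.
Running time and program size for self-assembled squares.
In \emph{Proceedings of STOC}, pages 740--748, 2001.

\bibitem{ABB}
J.-M. Autebert, J.~Berstel, and L.~Boasson.
Context-free languages and pushdown automata.
In \emph{Handbook of Formal Languages}, volume~1. Springer, 1997.

\bibitem{DBC}
N.~Dabby, A.~Barr, and H.-L. Chen.
Molecular system for an exponentially fast growing programmable synthetic polymer.
\emph{Scientific Reports}, 13:11295, 2023.

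\bibitem{DC}
N.~Dabby and H.-L. Chen.
Active self-assembly of simple units using an insertion primitive.
In \emph{Proceedings of SODA}, pages 1526--1536, 2013.

\bibitem{Friedgut}
E.~Friedgut.
Hypergraphs, entropy, and inequalities.
\emph{American Mathematical Monthly}, 111(9):749--760, 2004.

\bibitem{HMW}
B.~Hescott, C.~Malchik, and A.~Winslow.
Tight bounds for active self-assembly using an insertion primitive.
\emph{Algorithmica}, 77(2):537--554, 2017. arXiv:1401.0359.

\bibitem{HMW2}
B.~Hescott, C.~Malchik, and A.~Winslow.
More tight bounds for active self-assembly using an insertion primitive.
arXiv:1411.0973, 2014.

\bibitem{HMW3}
B.~Hescott, C.~Malchik, and A.~Winslow.
Non-determinism reduces construction time in active self-assembly using an insertion primitive.
In \emph{Proceedings of COCOON}, 2018.

\bibitem{IL}
A.~Israeli and M.~Li.
Bounded time-stamps.
\emph{Distributed Computing}, 6(4):205--209, 1993.

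\bibitem{Winfree}
E.~Winfree.
\emph{Algorithmic Self-Assembly of DNA}.
PhD thesis, California Institute of Technology, 1998.

\bibitem{Woods}
D.~Woods, H.-L. Chen, S.~Goodfriend, N.~Dabby, E.~Winfree, and P.~Yin.
Active self-assembly of algorithmic shapes and patterns in polylogarithmic time.
In \emph{Proceedings of ITCS}, 2013. arXiv:1301.2626.

\end{thebibliography}

\end{document}
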